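\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\ii}{\mathrm i}
\newcommand{\jj}{\mathrm j}
\newcommand{\ee}{\mathrm e}
\newcommand{\db}{\bar\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\diag}{diag}

\title{A sharp threshold for exactly flat bands beyond the chiral limit in Bistritzer--MacDonald Hamiltonians}
\author{Claude}
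\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
At a simple magic angle of twisted bilayer graphene, Huang and Stubbs determined the nonchiral tunnelling potentials $V$ whose zero-energy flat bands survive for \emph{all} values of the coupling $\lambda$. We treat a \emph{single} value of $\lambda$, for smooth potentials. If $0<\lambda^2\|V\|_{L^2}^2<12\pi$, we prove that there is a zero-energy flat band if and only if $V$ belongs to their family. The constant $12\pi$ is optimal. Arbitrarily close to it we construct real-analytic potentials, with all the symmetries of the model, whose bands are flat at $\lambda=0$, lose their flatness, and become exactly flat again at an isolated coupling. For arbitrary $\lambda$, we show that flatness is equivalent to the solvability of a formal Riccati equation together with a finite-rank condition. Rank zero gives the family of Huang and Stubbs.
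\end{abstract}

\section{Introduction}

The Bistritzer--MacDonald (BM) Hamiltonian of twisted bilayer graphene \cite{BM} is
\[
H=H(\alpha,\lambda)=\begin{pmatrix}\lambda W_V&D(\alpha)^*\\ D(\alpha)&\lambda W_V\end{pmatrix},
\]
where, with $\partial=\partial_z$ and $\db=\partial_{\bar z}$,
\[
D(\alpha)=\begin{pmatrix}-2\ii\db&\alpha U(z)\\ \alpha U(-z)&-2\ii\db\end{pmatrix},
\qquad W_V=\begin{pmatrix}0&V(z)\\ V(-z)&0\end{pmatrix}.
\]
The potentials $U$ and $V$ describe interlayer tunnelling, and $\alpha$ is proportional to the inverse twist angle. In the chiral limit $\lambda=0$ there are exactly flat bands at zero energy when $\alpha$ is magic \cite{TKV}. Zworski \cite[Open Problem~3]{Zw} asked whether flat bands are possible when $\lambda\neq0$.

Huang and Stubbs \cite{HS} showed that they are. Let $U$ be real analytic, $\alpha$ a simple magic parameter, and $p$ the first component of the zero mode at momentum $0$. They proved that two zero-energy flat bands exist for every real $\lambda$ if and only if
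\begin{equation}\label{eq:HS}
V(z)=f(z)\,p(z)\overline{p(-z)},\qquad f\text{ real}.
\end{equation}
For any other $V$ they confined flatness to a discrete set of couplings. They left open which potentials are flat at one isolated nonzero coupling \cite[Section~5]{HS}.

Our first result, Theorem~\ref{thm:example}, shows that such potentials exist. Thus \eqref{eq:HS} is not the only source of flat bands beyond the chiral limit, and the exceptional set in \cite[Theorem~2.4]{HS} can contain nonzero couplings.

Our second result, Theorem~\ref{thm:threshold}, finds the size at which the new flat bands begin. Let $X$ be the moir\'e cell. For smooth potentials and a simple magic parameter, one zero-energy flat band at one coupling with
\begin{equation}\label{eq:12pi}
0<\lambda^2\int_X|V|^2\,dx\,dy<12\pi
\end{equation}
forces $V$ into the family of Huang and Stubbs. By the first result, no larger constant has this property. The range \eqref{eq:12pi} is not perturbative. If $V$ has the norm of the standard first-harmonic potential, it reaches $|\lambda|\approx3.8$, whereas equal tunnelling amplitudes in the two channels correspond to $\lambda\approx2.45$ at the first magic angle.

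The threshold comes from our third result, Theorem~\ref{thm:char}, which is a necessary and sufficient condition for flatness at any given coupling. It attaches to the flat bands an integer $n\ge0$, their type. The family \eqref{eq:HS} is type $0$, and each unit of $n$ costs at least $4\pi$ in $\lambda^2\int_X|V|^2$. The last two results also apply at degenerate magic parameters, to flat bands of maximal multiplicity.

We now review related work and the origins of our tools. The first magic angle was established by Watson and Luskin \cite{WL}, and magic parameters were characterized spectrally by Becker, Embree, Wittsten and Zworski \cite{BEWZ}. Their multiplicities were studied by Becker, Humbert and Zworski \cite{BHZ}, and the vector bundle viewpoint appears in Popov and Milekhin \cite{PM}. Becker and Zworski \cite{BZ} expanded the bands for small $\lambda$.

Our criterion is an analogue of the terminating Laplace chains of Novikov and Veselov \cite{NV}. Its proof uses complex momenta as in Thomas \cite{Th}, the large-multiplier regime of periodic Dirac operators (see \cite{BPP}), a $\db$-equation in the spectral parameter \cite{BC}, and the pseudoconcavity argument of Siegel and Andreotti \cite{An}. The lower bound is modelled on the quaternionic Pl\"ucker formula of Ferus, Leschke, Pedit and Pinkall \cite{FLPP}. The construction combines the index argument of \cite{HS} with the closed one-forms of the Moutard transformation \cite{MT}.

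\subsection{Paper Organization}
Section~\ref{sec:model} sets up the model and states the theorems. The new flat bands are built in Section~\ref{sec:construction}. Section~\ref{sec:criterion} proves the criterion and the threshold, and Section~\ref{sec:discussion} lists what remains open.

\section{Model and main results}\label{sec:model}

As in \cite{HS,Zw}, put
\[
\omega=\ee^{2\pi\ii/3},\quad \Lambda=\Z\oplus\omega\Z,\quad X=\C/\Lambda,\quad K=\tfrac{4\pi}3,\quad \ip zw=\re(z\bar w).
\]
Integrals are taken with respect to $dx\,dy$. We write $\|V\|^2=\int_X|V|^2$ and $b=\pi/|X|$. Throughout, $\alpha$ and $\lambda$ are real and $(U,V)$ is \emph{admissible}. This means that $U,V\in C^\infty(\C)$ and, for $\gamma\in\Lambda$,
\begin{align}
U(z+\gamma)&=\ee^{\ii\ip\gamma K}U(z),& U(\omega z)&=\omega U(z),& \overline{U(\bar z)}&=-U(-z),\label{eq:Usym}\\
V(z+\gamma)&=\ee^{\ii\ip\gamma K}V(z),& V(\omega z)&=V(z),& V(\bar z)&=V(z)=\overline{V(-z)}.\label{eq:Vsym}
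\end{align}

Let $T_\gamma=\diag(\ee^{-\ii\ip\gamma K},\ee^{\ii\ip\gamma K})$. A \emph{multiplier} is a homomorphism $\varrho:\Lambda\to\C^*$. A $\C^2$-valued function $f$ has multiplier $\varrho$ if $f(z+\gamma)=\varrho(\gamma)T_\gamma f(z)$. Let $\mathcal K_\varrho$ be the space of solutions $\psi=(\psi^+,\psi^-)$ of $H\psi=0$ such that both $\psi^\pm$ have multiplier $\varrho$. For the unitary multiplier $\varrho(\gamma)=\ee^{\ii\ip\gamma k}$, this space is isomorphic to the kernel of the Bloch Hamiltonian $H_k$. The number of zero-energy flat bands is
\[
N(\alpha,\lambda)=\min_{\varrho\text{ unitary}}\dim\mathcal K_\varrho .
\]
A \emph{chiral zero mode} is a solution of $D(\alpha)u=0$ with a unitary multiplier. Let $m=m(\alpha)$ be the minimum, over unitary $\varrho$, of the dimension of the space of such modes. The parameter $\alpha$ is \emph{magic} if $m\ge1$ and \emph{simple magic} if $m=1$.

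\begin{lemma}[Holomorphic frame]\label{lem:frame}
If $m\geq1$, there is a smooth map $g=(g_1,g_2):\C\to SL_2(\C)$ with
\begin{equation}\label{eq:frame}
D(\alpha)g=0,\qquad g(\omega z)=g(z),\qquad g(z+\gamma)=T_\gamma g(z)\diag(\kappa_\gamma^{-1},\kappa_\gamma).
\end{equation}
Here $\kappa_\gamma(z)$ is a unimodular constant times $\exp(mb\bar\gamma(z+\gamma/2))$, and these factors define a line bundle $L$ of degree $m$. The chiral zero modes are the functions $\ell g_1$, where $\ell$ is a holomorphic section of $L$ twisted by a unitary multiplier. Moreover, $g_1(-z)\in\C Jg_1(z)$, where $J=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$.
\end{lemma}

\begin{proof}
The operator $D(\alpha)$ makes the bundle defined by $T_\gamma$ holomorphic, with trivial determinant. Take nonzero zero modes with multipliers $1$ and $\varrho\ne1$. Their Wronskian is bounded and entire with multiplier $\varrho$, so it vanishes. The first mode must have a zero, since otherwise the same argument would apply to the ratio of the two modes. It therefore spans a holomorphic subbundle $L$ of positive degree. As $H^1(L^2)=0$, the bundle splits as $L\oplus L^{-1}$. Riemann--Roch identifies the zero modes and gives $\deg L=m$. The Appell--Humbert normal form gives $\kappa_\gamma$.

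The maps $u\mapsto u(\omega z)$ and $u\mapsto Ju(-z)$ preserve zero modes, so they preserve $L$. The ratio $g_1(\omega z)/g_1(z)$ is entire, and it is bounded because $|g_1|^2\ee^{mb|z|^2}$ is periodic and positive. Hence it equals $1$. Since $T_{\omega\gamma}=T_\gamma$, we get $\kappa_{\omega\gamma}(\omega z)=\kappa_\gamma(z)$, and we may average $g_2$ over rotations.
\end{proof}

\begin{definition}
At a magic parameter, $V$ is \emph{isotropic} if $u(z)^*W_V(z)u(z)\equiv0$ for every chiral zero mode $u$.
\end{definition}

In the setting of \cite{HS} the zero mode is $(p(z),\pm\ii p(-z))$. Isotropy then says that $V(z)p(-z)\overline{p(z)}$ is real, which is \eqref{eq:HS}.

\begin{theorem}[Exact flat bands at an isolated coupling]\label{thm:example}
For every $\delta>0$ there is a real-analytic admissible pair $(U,V)$ such that $\alpha=1$ is simple magic, $V$ is not isotropic, and
\[
N(1,1)=2,\qquad \|V\|^2<12\pi+\delta .
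\]
\end{theorem}

For such a pair the set of $\lambda$ with $N(1,\lambda)>0$ is discrete, by \cite[Theorem~2.4 and its proof]{HS}. So the flat coupling $\lambda=1$ is isolated.

\begin{theorem}[Sharp threshold]\label{thm:threshold}
Let $\alpha$ be simple magic and $0<\lambda^2\|V\|^2<12\pi$. Then $H(\alpha,\lambda)$ has a zero-energy flat band if and only if $V$ is isotropic. The constant $12\pi$ cannot be increased.

More generally, if $m\ge1$ and $0<\lambda^2\|V\|^2<4\pi(2m+1)$, then $N(\alpha,\lambda)=2m$ if and only if $V$ is isotropic.
\end{theorem}

To state the criterion, we rewrite the equation in the frame $g$. Define real functions $w,s,\nu$ and a complex function $\mu$ by
\begin{equation}\label{eq:B}
\mathsf B_1=\frac\lambda2g^*W_Vg=\begin{pmatrix}w&\bar\mu\\ \mu&-s\end{pmatrix},\quad
\mathsf B_2=\begin{pmatrix}s&\bar\mu\\ \mu&-w\end{pmatrix},\quad
\nu=sw+|\mu|^2=\frac{\lambda^2|V|^2}4 .
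\end{equation}
Thus $\lambda V$ is isotropic exactly when $w\equiv0$. Taking adjugates gives $\mathsf B_2=\frac\lambda2g^{-1}W_V(g^*)^{-1}$. With $\psi=(gu,\ii(g^*)^{-1}v)$, the equation $H\psi=0$ becomes
\begin{equation}\label{eq:uv}
\db u=\mathsf B_2v,\qquad \partial v=-\mathsf B_1u .
\end{equation}

Let $\HH=\C\oplus\jj\C$ be the quaternions, and write $a=a'+a''$ for this splitting. On $\HH$-valued functions, $\partial$ and $\db$ act with $\ii$ on the left. Then $df=dz\,\partial f+d\bar z\,\db f$, and
\begin{equation}\label{eq:leibniz}
\partial(af)=(\partial a)f+a'\partial f+a''\db f,\qquad \db(af)=(\db a)f+a'\db f+a''\partial f .
\end{equation}
Put $\varphi=u_1+\jj v_2$, $\chi=v_1+\jj u_2$ and $q=\jj\mu$. Then \eqref{eq:uv} reads
\begin{equation}\label{eq:quat}
(\db+q)\varphi=s\chi,\qquad(\partial-q)\chi=-w\varphi .
\end{equation}
Multiplier $\varrho$ now means $\varphi(z+\gamma)=\kappa_\gamma\varphi(z)\varrho(\gamma)$ and $\chi(z+\gamma)=\bar\kappa_\gamma^{-1}\chi(z)\varrho(\gamma)$. Right multiplication by $\jj$ maps $\mathcal K_\varrho$ to $\mathcal K_{\bar\varrho}$.

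We use formal pseudodifferential operators $T=\sum_{i\le i_0}a_i(z)\partial^i$, and write $T_{\bar z}$ for the coefficientwise derivative. Put $\mathcal B=-\mathsf B_2\partial^{-1}\mathsf B_1$. The constraint $u_2=Cu_1$ is formally compatible with \eqref{eq:uv} when $C$ solves the Riccati equation
\begin{equation}\label{eq:riccati}
C_{\bar z}+C\Omega=\mathcal B_{21}+\mathcal B_{22}C,\qquad
\Omega:=\mathcal B_{11}+\mathcal B_{12}C=-\nu\partial^{-1}+\cdots .
\end{equation}
We seek $C=\sum_{i\ge1}c_i(\partial-mb\bar z)^{-i}$ with $c_i\in C^\infty(X;L^{-2})$. Every term of the equation then acts formally from $L$ to $L^{-1}$, because $\partial-mb\bar z$ acts on $L$ and $\partial^{-1}$ commutes with $\bar\kappa_\gamma$. So \eqref{eq:riccati} is a recursion $\db c_i=\beta_i$, where $\beta_i\in C^\infty(X;L^{-2})$ is determined by $c_1,\dots,c_{i-1}$. Each step has at most one solution. By Serre duality it has one exactly when $\int_X\beta_iF=0$ for all $F\in H^0(L^2)$. The first two steps are
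\begin{equation}\label{eq:c2}
c_1=0,\qquad \db c_2=\mu\,\partial w-w\,\partial\mu .
\end{equation}

Suppose that $C$ exists. Let $\mathcal F$ consist of the series $\sum_{i\le i_0}a_ie_i$, where $e_i=\partial^i$ and the $a_i$ are smooth and $\HH$-valued. We think of these series as applied to a general solution of $\db\ell=\Omega\ell$. Accordingly we differentiate them by the product rule and
\[
de_i=dz\,e_{i+1}+d\bar z\,\partial^i\Omega .
\]
Then $d^2=0$. The operators $u=(1,C)$ and $v=-\partial^{-1}\mathsf B_1u$ give a solution of \eqref{eq:quat} in $\mathcal F$:
\begin{equation}\label{eq:formal}
\varphi_*=e_0-qe_{-1}+\cdots,\qquad \chi_*=-we_{-1}+(\partial w+\jj c_2)e_{-2}+\cdots .
\end{equation}
All spans are taken with quaternionic coefficients on the left. We have $\mathcal F=\mathcal P\oplus\mathcal F_-$, where $\mathcal P$ is spanned by the $\partial^i\varphi_*$, $i\ge0$, and $\mathcal F_-$ consists of the series of negative order. Let $[\,\cdot\,]_-$ be the projection onto $\mathcal F_-$. Define an infinite matrix $h(z)$ of Hankel type by
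\[
x_j:=[\db^j\chi_*]_-=\sum_{i\ge0}h_{ji}\,e_{-1-i},\qquad j\ge0 .
\]

\medskip
\noindent\textbf{Finite-type criterion.}
We say that $H(\alpha,\lambda)$ has \emph{finite type} $n$ if \eqref{eq:riccati} is solvable and $n=\sup_z\operatorname{rank}_\HH h(z)$ is finite.

\begin{theorem}[Characterization at a single coupling]\label{thm:char}
Let $m\ge1$. Then $N(\alpha,\lambda)=2m$ if and only if $H(\alpha,\lambda)$ has finite type. For $m=1$ this is also equivalent to the existence of a zero-energy flat band. The type $n$ is $0$ exactly when $\lambda V$ is isotropic. It is never $1$, and
\begin{equation}\label{eq:cost}
\lambda^2\|V\|^2\ge4\pi mn .
\end{equation}
\end{theorem}

\section{Exact flat bands at an isolated coupling}\label{sec:construction}

We first find coefficients $w\not\equiv0$, $\mu$ and $s=0$ for which \eqref{eq:quat} has flat bands, and then recover $U$ and $V$ from them. Let $\sigma$ and $\wp$ be the Weierstrass functions of $\Lambda$. In this section $m=1$ and $\kappa_\gamma=\sigma(z+\gamma)/\sigma(z)$. The next lemma is the mechanism behind the flat bands.

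\begin{lemma}\label{lem:moutard}
Let $\chi_1,\chi_2$ solve $(\partial-q)\chi=0$ with multiplier $1$. Let $s=0$ and $w=\chi_1\bar\chi_2+\chi_2\bar\chi_1$. Then \eqref{eq:quat} has at least two independent solutions for every unitary multiplier.
\end{lemma}

\begin{proof}
The operator $\db+q$ is a zeroth-order perturbation of $\db\oplus\partial$ on $L\oplus\bar L$. It therefore has index $2$ for every $\varrho$, as in \cite{HS}. If $(\db+q)\varphi=0$, then for $a=1,2$
\[
d(\bar\chi_a\,dz\,\varphi)=2\bigl(\bar\chi_a\ii\,\db\varphi+\overline{\partial\chi_a}\,\ii\varphi\bigr)dx\wedge dy=-2\bar\chi_a(\ii q+q\ii)\varphi\,dx\wedge dy=0 .
\]
Translation by $\gamma$ multiplies this closed form on the right by $\varrho(\gamma)$. For $\varrho\ne1$, Fourier expansion gives a primitive $I_a$ with the same property. Put $\chi=-\chi_1I_2-\chi_2I_1$. Since $\chi_1dI_2+\chi_2dI_1=dz\,w\varphi$, we get $(\partial-q)\chi=-w\varphi$. The case $\varrho=1$ follows from upper semicontinuity of the dimension of the kernel.
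\end{proof}

The operator $\partial-q$ has index $-2$, so $q$ must be tuned for $\chi_1$ and $\chi_2$ to exist. Write $\varpi=\ee^{\pi\ii/3}$ and $f^\sharp(z)=\overline{f(\bar z)}$. The section $S=\sigma^2\wp$ of $L^2$ satisfies $S(\varpi z)=S(z)=S^\sharp(z)$. Its zeros are simple and lie at $\pm z_S$, where $z_S=\ii/\sqrt3\equiv\omega z_S$ modulo $\Lambda$.

We shall take $\mu=r\bar S$, where $r$ is a \emph{weight}: a continuous positive function such that $r\ee^{b|z|^2}$ is periodic and $r(\varpi z)=r(\bar z)=r(z)$. For $d\in\{0,2\}$, let $\mathcal S_d$ be the real space of $H^1$ sections $\eta$ of $L^{-1}$ with $\eta(\varpi z)=\varpi^d\eta(z)$ and $\eta^\sharp=\eta$. Put
\[
E_d(r)=\min_{0\ne\eta\in\mathcal S_d}\frac{\int_Xr^{-1}|\db\eta|^2}{\int_Xr|S\eta|^2},\qquad
Q(\eta)=\int_X\bigl(r^{-1}|\db\eta|^2-r|S\eta|^2\bigr).
\]
By ellipticity the minimum is attained. It is continuous under uniform convergence of weights.

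\begin{proposition}\label{prop:weight}
For every $\delta>0$ there is a real-analytic weight with $\int_Xr^2|S|^2<3\pi+\delta$ and $E_0(r)=E_2(r)=1$. Moreover, there are minimizers $\eta_0,\eta_2$ with
\begin{equation}\label{eq:nonzero}
\re\frac{\eta_0\db\eta_2-\eta_2\db\eta_0}{r\bar S}\not\equiv0\quad\text{near }z=\tfrac12 .
\end{equation}
\end{proposition}

\begin{proof}
We concentrate the weight at the three half-periods. Fix a small $R>0$. Let $X'$ be the complement of the three discs of radius $R$ about these points, and let $t$ be the centred coordinate in a disc. Let $r_*$ be a weight on $X'$ with $r_*|S|=R^{-2}$ on the three circles. For small $\eps>0$ set
\[
r|S|=P:=\frac{\eps}{|t|^2+\eps^2}\ \text{ in the discs},\qquad r=\frac{\eps r_*}{1+\eps^2r_*|S|}\ \text{ on }X' .
\]
Then $r$ is a weight, and $\int_Xr^2|S|^2=3\pi+O(\eps^2)$.

\emph{Step 1: the discs.} By symmetry it suffices to study the disc at $\frac12$. For $\eta\in\mathcal S_d$ the function $\sigma\eta$ is periodic and odd, so $a=S^{1/2}\eta$ is odd in $t$. The disc contributes $\int(P^{-1}|\db a|^2-P|a|^2)$ to $Q$. Direct substitution shows that the Euler--Lagrange equation $\partial(P^{-1}\db a)=-Pa$ has the solutions
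\[
\frac{\bar t^{\,|n|}}{|t|^2+\eps^2}\quad(n\le-1),\qquad t^n\Bigl(n+\frac{\eps^2}{|t|^2+\eps^2}\Bigr)\quad(n\ge1).
\]
In polar coordinates $t=\rho\ee^{\ii\theta}$ these are $f_n(\rho)\ee^{\ii n\theta}$, with $f_n>0$ for $\rho>0$.

Let $a_n$, $n$ odd, be the Fourier coefficients of $a$ on $\rho=R$. Write the $n$th angular mode of $a$ as $f_n$ times a function of $\rho$, and integrate by parts. The result is a nonnegative integral plus a boundary term. Hence the disc contributes at least $\sum d_n|a_n|^2$, with equality for solutions, where
\[
d_n=\frac{\pi R}{2P(R)}\Bigl(\frac{f_n'(R)}{f_n(R)}-\frac nR\Bigr)=
\begin{cases}\pi(|n|-1)R^2/\eps+\pi|n|\eps,&n\le-1,\\[3pt]
-\pi\eps R^2/\bigl(n(R^2+\eps^2)+\eps^2\bigr),&n\ge1.\end{cases}
\]
It follows that
\begin{equation}\label{eq:Q}
Q(\eta)\ge\eps^{-1}\mathcal A_\eps(\eta)-\eps\mathcal I_\eps(\eta),
\end{equation}
with equality if $\eta$ solves the equation in the discs. Here
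\begin{align*}
\mathcal A_\eps(\eta)&=\int_{X'}\eps r^{-1}|\db\eta|^2+3\sum_{n\le-3}\eps d_n|a_n|^2,\\
\mathcal I_\eps(\eta)&=\int_{X'}\eps^{-1}r|S\eta|^2-3\sum_{n\ge-1}\eps^{-1}d_n|a_n|^2 .
\end{align*}
Both forms depend only on $\eta|_{X'}$. As $\eps\to0$, the second tends to
\[
\mathcal I(\eta)=\int_{X'}r_*|S\eta|^2+3\pi\sum_{n\ge-1}\frac{|a_n|^2}n .
\]

\emph{Step 2: the sign of $E_d-1$.} Define $\tilde\eta$ by keeping $\eta$ on $X'$ and replacing $a$ in each disc by
\[
\sum_{n\ge-1}a_n(t/R)^n+\sum_{n\le-3}a_n(\bar t/R)^{|n|}.
\]
This is an $H^1$ section of the bundle $L'$ obtained from $L^{-1}$ by allowing simple poles at the half-periods. Fix a symmetric metric on $L'$. In the corresponding $L^2$ norms, uniformly for small $\eps$,
\[
\mathcal A_\eps(\eta)\asymp\|\db\tilde\eta\|^2,\qquad |\mathcal I(\eta)|\lesssim\|\tilde\eta\|^2,\qquad|\mathcal I_\eps(\eta)-\mathcal I(\eta)|\lesssim\eps^2\|\tilde\eta\|^2 .
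\]
Since $\deg L'=2$, the holomorphic sections of $L'$ are spanned by
\[
\eta_0^*=\frac{\wp}{\wp(\frac12)\,\sigma\wp'},\qquad\eta_2^*=\frac1{\sigma\wp'} .
\]
Those with the symmetries of $\mathcal S_d$ form the line $\R\eta_d^*$. By the elliptic estimate, the distance from $\tilde\eta$ to this line is $\lesssim\|\db\tilde\eta\|$. Put $J_d=\mathcal I(\eta_d^*)$.

If $J_d>0$, take $\eta=\eta_d^*$ on $X'$ and extend it by solutions in the discs. Then $\mathcal A_\eps(\eta)=0$, so $Q(\eta)<0$ and $E_d<1$ for small $\eps$.

Now suppose that $\eta\ne0$ and $Q(\eta)\le0$. Step~1 shows that $\tilde\eta\neq0$, and \eqref{eq:Q} gives $\|\db\tilde\eta\|\lesssim\eps\|\tilde\eta\|$. Therefore
\begin{equation}\label{eq:close}
\tilde\eta/\|\tilde\eta\|=\pm\eta_d^*/\|\eta_d^*\|+O(\eps).
\end{equation}
Since also $\mathcal I_\eps(\eta)\ge0$, we get $J_d\ge-O(\eps)$. Thus $J_d<0$ implies $E_d>1$ for small $\eps$. These estimates are uniform over compact families of weights $r_*$.

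\emph{Step 3: tuning.} The sections $\eta_0^*$ and $\eta_2^*$ have the same residue at $\frac12$. Hence
\[
J_d=\int_{X'}r_*|S\eta_d^*|^2-b_d,\qquad b_d=cR^{-2}+O(R^2),
\]
with $c>0$ independent of $d$. Take $R$ so small that $b_0,b_2>0$ and $\frac12<b_0/b_2<2$.

The function $|\eta_0^*/\eta_2^*|^2=|\wp/\wp(\frac12)|^2$ exceeds $2$ near $0$ and is below $\frac12$ near $\pm z_S$. Choose nonzero bumps $r_1,r_2\geq0$, with the symmetries of a weight, supported in these two regions. The two vectors $(\int r_i|S\eta_d^*|^2)_{d=0,2}$, $i=1,2$, span an open cone containing $(b_0,b_2)$. Choose a weight $r_0$ on $X'$ that has the prescribed boundary values and a very small integral, and put $r_*=r_0+t_1r_1+t_2r_2$. Then $(J_0,J_2)$ is an invertible affine function of $(t_1,t_2)$, and it vanishes at a point with $t_1,t_2>0$.

We may therefore use $(J_0,J_2)\in[-\delta',\delta']^2$ as parameters, for a small $\delta'>0$. By Step~2, for small $\eps$ the function $E_d-1$ has opposite strict signs on the sides $J_d=\pm\delta'$. The Poincar\'e--Miranda theorem gives a parameter with $E_0=E_2=1$.

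\emph{Step 4: nonvanishing.} Take any such parameter and any minimizers. They satisfy \eqref{eq:close}. Since $\eta_0^*/\eta_2^*=1+3\wp(\frac12)t^2+\cdots$, the vectors $(a_{-1},a_1)$ of $\eta_0^*$ and $\eta_2^*$ are independent. For small $\eps$ the same holds for $\eta_0$ and $\eta_2$.

In the disc the minimizers solve the equation, so their modes are multiples of the $f_n$. Also $S(\frac12)>0$ and $\eta_d^\sharp=\eta_d$. Hence $S^{1/2}\eta_d=k_d\bar t+l_dt+O(|t|^3)$, with real $k_d,l_d$ and $l_0k_2\ne k_0l_2$. The quotient in \eqref{eq:nonzero} equals
\[
\eps S(\tfrac12)^{-1}(l_0k_2-k_0l_2)\,t+O(|t|^2),
\]
and its real part is not identically zero.

\emph{Step 5: analyticity.} Fix $\eps$, and apply the heat flow of $X$ to $r\ee^{b|z|^2}$ for a short time. This gives real-analytic weights that converge to $r$ uniformly on the parameter square. The strict signs on the sides persist, so $E_0=E_2=1$ again holds at some parameter. Let the time tend to $0$. Along a subsequence the parameters converge, and the normalized minimizers converge weakly in $H^1$ and strongly in $L^2$ to minimizers as in Step~4. The functions in \eqref{eq:nonzero} then converge weakly on the disc, so they are eventually nonzero.
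\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:example}]
Apply Proposition~\ref{prop:weight} with $\delta/4$. Put $\mu=r\bar S$ and $\xi_d=\mu^{-1}\db\eta_d$. The minimizers are real analytic and satisfy $\partial(r^{-1}\db\eta_d)=-r|S|^2\eta_d$.

We check that $\xi_d$ is analytic at $\pm z_S$. By the last equation, $r^{-1}\db\eta_d$ is locally the sum of an antiholomorphic function and $\bar S$ times an analytic function. The periodic function $\db(\sigma\eta_d)$ is multiplied by $\omega^{d+2}\ne1$ under $z\mapsto\omega z$, so it vanishes at $\pm z_S$. The antiholomorphic term is therefore divisible by $\bar S$.

Thus $\db\eta_d=\mu\xi_d$ and $\partial\xi_d=-\bar\mu\eta_d$. Lemma~\ref{lem:moutard} applies to $\chi_1=(\xi_0+\jj\eta_0)\jj$ and $\chi_2=\xi_2+\jj\eta_2$, for which
\[
w=2\re(\xi_0\eta_2-\eta_0\xi_2)\not\equiv0,\qquad w(\varpi z)=-w(z),\qquad w(\bar z)=w(z).
\]
These symmetries make $w$ vanish on the imaginary axis, and so at the simple zeros $\pm z_S$ of $\mu$. Hence locally $w=2\re(\bar\mu y)$ for an analytic section $y$ of $L^{-2}$. Coherent analytic sheaves on a real-analytic torus have no first cohomology \cite{Ca}, so a global real-analytic $y$ exists. By averaging we arrange that $y(\varpi z)=-y(z)$ and $y^\sharp=y$.

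It remains to find the frame $g$. Let $\vartheta$ be the entire function with $\vartheta(z+\gamma)=\ee^{-\ii\ip\gamma K}\kappa_\gamma\vartheta(z)$ and $\vartheta(0)=1$, and put $\vartheta_-(z)=\vartheta(-z)$. By uniqueness, $\vartheta(\omega z)=\vartheta(z)$ and $\vartheta^\sharp=\vartheta_-$. The elliptic function $\vartheta\vartheta_-/\sigma^2$ has the same principal part and rotation law as $\wp$, so $\vartheta\vartheta_-=S$. As $S$ has simple zeros, $G=(|\vartheta|^2+|\vartheta_-|^2)^{-1}$ is analytic. Define
\[
\tilde g=\begin{pmatrix}G\bar\vartheta_-&\ii\vartheta\\ \ii G\bar\vartheta&\vartheta_-\end{pmatrix}\begin{pmatrix}1&0\\y&1\end{pmatrix}\in SL_2(\C).
\]
This matrix obeys the rotation and translation laws in \eqref{eq:frame}. With $\sigma_1=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$, it also satisfies
\[
\tilde g(-z)=J\tilde g(z)\diag(\ii,-\ii),\qquad\tilde g^\sharp=-\ii\sigma_1\tilde g .
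\]
Hence the trace-free matrix $Y=(\db\tilde g)\tilde g^{-1}$ satisfies
\begin{equation}\label{eq:Y}
\begin{aligned}
Y(z+\gamma)&=T_\gamma Y(z)T_\gamma^{-1},& Y(\omega z)&=\omega Y(z),\\
Y(-z)&=Y(z)^{\mathsf T},& Y^\sharp&=\sigma_1Y\sigma_1 .
\end{aligned}
\end{equation}

The entry $Y_{11}$ is periodic, and it has mean zero by the rotation law. Let $f$ be the periodic solution of $\db f=-Y_{11}$ with mean zero. It is odd and invariant under $z\mapsto\omega z$, and $f^\sharp=-f$. So $g=\diag(\ee^f,\ee^{-f})\tilde g$ has all the symmetries of $\tilde g$, and $(\db g)g^{-1}$ has zero diagonal. By \eqref{eq:Y} for $g$,
\[
2\ii(\db g)g^{-1}=\begin{pmatrix}0&U(z)\\U(-z)&0\end{pmatrix}
\]
for a real-analytic $U$ satisfying \eqref{eq:Usym}. Thus \eqref{eq:frame} holds with $\alpha=1$. Since $\deg L=1$, this parameter is simple magic.

Finally, $w=2\re(\bar\mu y)$ and $\bar\mu=r\vartheta\vartheta_-$ give
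\[
2(g^*)^{-1}\begin{pmatrix}w&\bar\mu\\\mu&0\end{pmatrix}g^{-1}=\begin{pmatrix}0&V\\\bar V&0\end{pmatrix},\qquad V=2r\vartheta\bar\vartheta_-\ee^{f-\bar f}.
\]
This $V$ is real analytic and satisfies \eqref{eq:Vsym}, and \eqref{eq:B} holds with $\lambda=1$ and $s=0$. It is not isotropic, because $w\not\equiv0$. Moreover $\|V\|^2=4\int_Xr^2|S|^2<12\pi+\delta$. Lemma~\ref{lem:moutard} gives $N(1,1)\ge2$, and Lemma~\ref{lem:count} below gives equality.
\end{proof}

\section{Finite-type criterion and the sharp threshold}\label{sec:criterion}

We begin with large multipliers. For each $\varrho$ there is a unique $\zeta=\zeta(\varrho)\in\C$ with $|\varrho(\gamma)|=|\ee^{\zeta\gamma}|$. For functions with multiplier $\varrho$ we use the norm $\|\psi\|^2=\int_X|\ee^{-\zeta z}\psi|^2$.

\begin{lemma}[Decoupling]\label{lem:decouple}
Let $\psi_n\in H^1_{\rm loc}$ have multipliers with $|\zeta_n|\to\infty$, and let $\|\psi_n\|+\|H\psi_n\|$ be bounded. Along a subsequence, $\ee^{-\zeta_nz}\psi_n^+$ and $\ee^{-\bar\zeta_n\bar z}\psi_n^-$ converge in $L^2_{\rm loc}$ to functions $\psi^\pm$ with unitary multipliers, and
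\[
\ee^{-\zeta_nz}(H\psi_n)^-\rightharpoonup D(\alpha)\psi^+,\qquad
\ee^{-\bar\zeta_n\bar z}(H\psi_n)^+\rightharpoonup D(\alpha)^*\psi^- .
\]
\end{lemma}

\begin{proof}
Since $D(\alpha)$ commutes with holomorphic factors,
\[
D(\alpha)(\ee^{-\zeta_nz}\psi_n^+)=\ee^{-\zeta_nz}(H\psi_n)^--\lambda\ee^{\bar\zeta_n\bar z-\zeta_nz}W_V(\ee^{-\bar\zeta_n\bar z}\psi_n^-).
\]
There is a similar identity for $D(\alpha)^*$. Ellipticity and Rellich's theorem give strong convergence. The oscillating term then tends weakly to $0$ by the Riemann--Lebesgue lemma.
\end{proof}

\begin{lemma}\label{lem:count}
The number $N=N(\alpha,\lambda)$ is even and at most $2m$. Moreover $\dim\mathcal K_\varrho\ge N$ for every multiplier.
\end{lemma}

\begin{proof}
The spaces $\mathcal K_\varrho$ are the kernels of a holomorphic Fredholm family, so each set $\{\varrho:\dim\mathcal K_\varrho\ge j\}$ is analytic in $(\C^*)^2$. If such a set contains all unitary multipliers, or all positive ones, it is the whole space. This proves the last assertion.

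Choose a unitary $\varrho_1$ for which $\ker D(\alpha)$ has dimension $m$. Then so does $\ker D(\alpha)^*$, as the index is zero. Take $\varrho_n(\gamma)=\ee^{\zeta_n\gamma}\varrho_1(\gamma)$, where $\zeta_n\to\infty$ and $\ee^{\zeta_n\gamma}=\ee^{\bar\zeta_n\bar\gamma}$ on $\Lambda$. By Lemma~\ref{lem:decouple}, orthonormal $N$-tuples in $\mathcal K_{\varrho_n}$ yield one in $\ker D(\alpha)\oplus\ker D(\alpha)^*$. Hence $N\le2m$.

If $N>0$, then $m\geq1$ and \eqref{eq:quat} applies. For positive $\varrho$ the space $\mathcal K_\varrho$ is quaternionic, so its complex dimension is even. If $N$ were odd, we would have $\dim\mathcal K_\varrho\ge N+1$ for all positive $\varrho$, and hence for all $\varrho$. This contradicts the definition of $N$.
\end{proof}

In the next two lemmas we assume that $N=2m>0$. Let
\[
\Pi f(z_1)=\frac{mb}\pi\int_\C\ee^{mb(z_1\bar z-|z|^2)}f(z)\,dx\,dy
\]
be the Bergman projection. On each unitary twist of $L$ it projects onto the $m$-dimensional space of holomorphic sections. Put
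\[
\pi_1\psi=\Pi(\ee^{-\zeta z}u_1),\qquad\pi_2\psi=\Pi(\ee^{-\zeta z}\bar v_2).
\]
There is $R_0$ such that, for $|\zeta|>R_0$,
\begin{equation}\label{eq:apriori}
\|\psi\|\lesssim\|H\psi\|+\|\pi_1\psi\|+\|\pi_2\psi\| .
\end{equation}
Otherwise Lemma~\ref{lem:decouple} would give a nonzero limit with $\db u=0$, $\partial v=0$ and $\Pi u_1=\Pi\bar v_2=0$. But then $u_1=v_2=0$, and $u_2=v_1=0$ because $\deg L^{-1}<0$.

Hence $\mathcal K$ is a holomorphic vector bundle of rank $2m$ over $\{|\zeta|>R_0\}$, and $(\pi_1,\pi_2)$ is bijective on each fibre. For a holomorphic section $\ell_0$ of a unitary twist of $L$, let $\psi_\zeta[\ell_0]$ be the solution with $\pi_1\psi=\ell_0$ and $\pi_2\psi=0$. It is smooth in $\zeta$. Since $\pi_1(\psi\jj)=-\pi_2\psi$ and $\pi_2(\psi\jj)=\pi_1\psi$, every $\psi\in\mathcal K_\varrho$ satisfies
\begin{equation}\label{eq:basis}
\psi=\psi_\zeta[\pi_1\psi]+\psi_\zeta[\pi_2\psi]\,\jj .
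\end{equation}

Pseudodifferential operators act on formal series $\ell=\ee^{\zeta z}\sum_i\ell_i(z)\zeta^{-i}$ by the rule $\partial^i\ee^{\zeta z}=\ee^{\zeta z}(\zeta+\partial)^i$.

\begin{lemma}\label{lem:expansion}
Equation \eqref{eq:riccati} is solvable. As $\zeta\to\infty$, the solution $\psi_\zeta[\ell_0]$ is asymptotic to $(\varphi_*\ell,\chi_*\ell)$, where $\ell=\ee^{\zeta z}\sum_{i\ge0}\ell_i\zeta^{-i}$ solves $\db\ell=\Omega\ell$. The expansion holds with all $z$-derivatives, uniformly in the twist and in $\|\ell_0\|\le1$.
\end{lemma}

\begin{proof}
Suppose that $c_1,\dots,c_{n-1}$ have been found, and form $C$ and $\Omega$ from them. Given $\ell_0$, solve $\db\ell=\Omega\ell$ recursively, with $\Pi\ell_i=0$ for $i\ge1$. This is possible because $\db$ is onto on each twist of $L$. The series $u=(\ell,C\ell)$ and $v=-\partial^{-1}\mathsf B_1u$ satisfy \eqref{eq:uv}, except for an error
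\[
-\ee^{\zeta z}\bigl(\beta_n\ell_0\zeta^{-n}+O(\zeta^{-n-1})\bigr)
\]
in the equation for $u_2$. Truncate them at a high order to get $\tilde\psi$. Let $\psi$ be the true solution with the same multiplier and the same $\pi_1,\pi_2$.

By \eqref{eq:apriori}, Lemma~\ref{lem:decouple} applies to $\zeta^n(\psi-\tilde\psi)$. It shows that $\beta_n\ell_0$ is $\db$ of a twisted section of $L^{-1}$. Hence $\int_X\beta_n\ell_0\hat\ell_0=0$ for every holomorphic section $\hat\ell_0$ of $L$ with the opposite twist. Every $F\in H^0(L^2)$ is such a product $\ell_0\hat\ell_0$, as one sees by splitting its $2m$ zeros into two halves. So $c_n$ exists.

Now repeat the construction with the full series $C$. If we truncate far enough, $\|H\tilde\psi\|$ decays faster than any given power of $|\zeta|$. We have $\pi_1\tilde\psi=\ell_0$. Also $\pi_2\tilde\psi=O(|\zeta|^{-\infty})$, by integration by parts against the phase $\ee^{\bar\zeta\bar z-\zeta z}$. Thus \eqref{eq:apriori} gives the expansion in $L^2$. By elliptic regularity, each derivative costs only one power of $|\zeta|$. Uniformity follows from compactness of the set of unitary multipliers.
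\end{proof}

\begin{lemma}\label{lem:rank}
The rank of $h(z_0)$ is bounded for $z_0$ in any compact set.
\end{lemma}

\begin{proof}
Consider a finite sum $\mathcal J\psi=\sum a_i\partial^i\varphi(z_0)+\sum\tilde a_j\db^j\chi(z_0)$ with quaternionic coefficients. Call its value on $(\varphi_*,\chi_*)$ its \emph{symbol}. Every element of the span of the $x_j(z_0)$ is a symbol. It suffices to find $n_0$, independent of $\mathcal J$ and $z_0$, such that symbols of order less than $-n_0$ vanish. The rank is then at most $n_0$.

Let the symbol have order less than $-n_0$. For a large $R_1>R_0$ put
\begin{gather*}
F(t)=\sup\bigl\{|\ee^{-\zeta z_0}|\,|\mathcal J\psi|:\ \psi\in\mathcal K_\varrho,\ |\zeta(\varrho)|=t,\ \|\psi\|\le1\bigr\},\\
M=\sup_{t\ge R_1}t^{n_0}F(t).
\end{gather*}
By Lemma~\ref{lem:expansion} and \eqref{eq:basis}, $t^{n_0}F(t)\to0$. The constants below do not depend on $n_0$, $\mathcal J$ or $z_0$.

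Fix $\ell_0$ of norm $1$. The multiplier of $\psi_\zeta=\psi_\zeta[\ell_0]$ is holomorphic in $\zeta$, so $\partial_{\bar\zeta}\psi_\zeta$ lies in the same space $\mathcal K_\varrho$. Differentiating the two conditions that define $\psi_\zeta$ gives
\[
\pi_1\partial_{\bar\zeta}\psi_\zeta=0,\qquad\pi_2\partial_{\bar\zeta}\psi_\zeta=\Pi(z\ee^{-\zeta z}\bar v_2)=O(|\zeta|^{-3}).
\]
The last bound follows from Lemma~\ref{lem:expansion} and integration by parts. By \eqref{eq:apriori}, the $\C^2$-valued function $f(\zeta)=(\mathcal J\psi_\zeta)\zeta^{n_0}\ee^{-\zeta z_0}$ satisfies $|\partial_{\bar\zeta}f|\lesssim M|\zeta|^{-3}$.

The Cauchy transform of $\partial_{\bar\zeta}f$ over $\{|\zeta|>R_1\}$ is therefore $O(M/R_1^2)$. Subtract it from $f$, apply the maximum principle, and use \eqref{eq:basis}. This gives $M\lesssim R_1^{n_0}F(R_1)+M/R_1^2$. We fix $R_1$ large enough to absorb the last term:
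\begin{equation}\label{eq:max}
M\lesssim R_1^{n_0}F(R_1).
\end{equation}

Next we bound $F(R_1)$ by values further out. Write $\varrho(\gamma)=\ee^{a\cdot\gamma}$ with $a\in\C^2$ and $\gamma\in\R^2$, so that $|\zeta|=|\re a|$. Suppose that $\re a=R_1\mathbf e$, where $\mathbf e,\mathbf e^\perp$ is an orthonormal basis of $\R^2$. On the holomorphic disc
\[
a(t)=a+t\mathbf e^\perp-\frac{t^2}{4R_1}\mathbf e,\qquad|t|\le1,
\]
we have $|\re a(t)|^2\ge R_1^2+|t|^2/2$. The bundle $\mathcal K$ is trivial near this disc. Extend a given $\psi$ to a holomorphic section with constant coefficients in a frame, and apply the maximum principle to $\mathcal J\psi$. Since the set of multipliers with $|\zeta|=R_1$ is compact, we obtain
\[
F(R_1)\lesssim\sup_{t\ge R_2}F(t)\le R_2^{-n_0}M,\qquad R_2=(R_1^2+\tfrac12)^{1/2}.
\]
Together with \eqref{eq:max}, this gives $M\lesssim(R_1/R_2)^{n_0}M$. So $M=0$ if $n_0$ is large. Then $\mathcal J\psi_\zeta[\ell_0]=0$. Lemma~\ref{lem:expansion}, with $\ell_0(z_0)\ne0$, shows that the symbol vanishes.
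\end{proof}

We now drop the assumption on $N$ and study finite type itself. For a square quaternionic matrix, let $\det_\C\ge0$ denote the determinant of its complex form.

\begin{lemma}[Determinant inequality]\label{lem:tau}
Suppose that \eqref{eq:riccati} is solvable. Then the rank of $h$ is $\Lambda$-periodic. If the type is $n$, with $1\le n<\infty$, put $\mathsf h=(h_{ji})_{0\le i,j<n}$ and $\tau=(\det_\C\mathsf h)^{1/2}$. Then $\log\tau\in L^1_{\rm loc}$, and
\[
\mathfrak m=\partial\db\log\tau+\nu
\]
is a nonnegative measure on $X$ of total mass $\int_X\nu-\pi mn$. Moreover, $h$ has rank $n$ at every point.
\end{lemma}

\begin{proof}
We omit the stars on $\varphi_*$ and $\chi_*$, and write $\mathcal N$ for the span of the $x_j$.

\emph{Step 1: translations and derivatives.} Translation by $\gamma$, followed by $e_i\mapsto\partial^i\circ\kappa_\gamma$, commutes with $d$. It sends $(\varphi,\chi)$ to $(\kappa_\gamma\varphi,\bar\kappa_\gamma^{-1}\chi)$ and preserves $\mathcal P$ and $\mathcal F_-$. It acts triangularly on the $e_i$, with diagonal $\kappa_\gamma$, and on the $x_j$, with diagonal $\bar\kappa_\gamma^{-1}$. So the rank is periodic, and $\tau(z+\gamma)=|\kappa_\gamma|^{-2n}\tau(z)$. Thus $\tau\ee^{nmb|z|^2}$ is periodic.

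From \eqref{eq:leibniz} and \eqref{eq:quat},
\begin{equation}\label{eq:second}
\partial\db\varphi=(\partial s)\chi-(\partial q+\nu)\varphi,\qquad\partial\db\chi=(\db q-\nu)\chi-(\db w)\varphi .
\end{equation}
Let $\mathcal M_j$ be the span of $\partial^i\varphi$ and $\db^i\chi$ for $i\le j$. By induction, differentiation maps $\mathcal M_j$ into $\mathcal M_{j+1}$, and $\db\partial^j\varphi,\ \partial\db^j\chi\in\mathcal M_{j-1}$ for $j\ge1$. The difference $\db^j\chi-x_j$ is a combination of the $\partial^i\varphi$ with $i<j$. Therefore
\begin{align}
[dx_j]_-&=d\bar z\,x_{j+1}+\delta_{j0}\,dz\,q\,x_0+(\text{terms in }x_k,\ k<j),\label{eq:rows}\\
[de_{-1-i}]_-&=\begin{cases}dz\,q\,e_{-1}+(\text{order}\le-2),&i=0,\\ dz\,e_{-i}+(\text{order}\le-2-i),&i\ge1.\end{cases}\label{eq:columns}
\end{align}
Let $\Theta$ and $\Xi$ be the coefficient matrices in \eqref{eq:rows} and \eqref{eq:columns}. Then
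\begin{equation}\label{eq:dh}
dh=\Theta h-h\Xi ,
\end{equation}
and each entry on the right is a finite sum with smooth coefficients.

\emph{Step 2: $\tau\not\equiv0$.} By lower semicontinuity, there is an open set on which $h$ has rank $n$ and each initial segment of its rows or columns has constant rank. If $x_j$ depends on its predecessors there, then so do all later rows, by \eqref{eq:rows}. Hence $x_0,\dots,x_{n-1}$ is a basis of $\mathcal N$. If $\mathcal N$ contains a section $e_{-k}+\cdots$ with $k\ge2$, applying $\partial$ gives one of order $-k+1$. So the $n$ orders that occur in $\mathcal N$ are $-1,\dots,-n$, and $\mathsf h$ is invertible.

\emph{Step 3: the inequality where $\tau>0$.} On this set we can write
\[
x_n+Ax_{n-1}+\cdots=0,\qquad\eta=e_{-n}+Be_{-n-1}+\cdots\in\mathcal N ,
\]
with unique smooth $A$ and $B$. When column $n$ of $h$ is expanded in columns $0,\dots,n-1$, the coefficient of column $n-1$ is $B$. Thus \eqref{eq:dh} closes on $\mathsf h$. Since $\re(dz\,q)=0$, we get
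\begin{equation}\label{eq:dlog}
\begin{gathered}
d\log\tau=\re\operatorname{tr}(d\mathsf h\,\mathsf h^{-1})=-\re(A'd\bar z)-\re(B'dz),\\
\text{that is,}\qquad2\partial\log\tau=-\overline{A'}-B' .
\end{gathered}
\end{equation}

The element $\db\eta$ lies in $\mathcal N$ and begins with $B''e_{-n}$, so $\db\eta=B''\eta$. Compare the complex parts of the coefficients of $e_{-n-1}$, using $\db e_{-n}=-\nu e_{-n-1}+\cdots$. This gives
\begin{equation}\label{eq:Bprime}
\db B'=\nu-|B''|^2 .
\end{equation}

The relation that defines $A$ has the form
\[
\db^n\chi+A\,\db^{n-1}\chi+\sum_{k<n-1}A_k\db^k\chi+\sum_{i<n}a_i\partial^i\varphi=0 .
\]
Apply $\partial$, project onto $\mathcal F_-$, and take the complex part of the coefficient of $x_{n-1}$. The first term contributes $-\nu$, by \eqref{eq:second}. Here we use, for $n\ge2$, that $\db((\db q)\chi)$ and $\db((\db w)\varphi)$ lie in $\mathcal M_0$. The second term contributes $\partial A'$, and also $|A''|^2$ through $A''x_n$. The remaining terms contribute only elements of $\jj\C$ to this coefficient. Hence
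\begin{equation}\label{eq:Aprime}
\partial A'=\nu-|A''|^2 .
\end{equation}
Equations \eqref{eq:dlog}--\eqref{eq:Aprime} give
\[
\partial\db\log\tau+\nu=\tfrac12\bigl(|A''|^2+|B''|^2\bigr)\ge0\qquad\text{where }\tau>0 .
\]

\emph{Step 4: conclusion.} Choose a smooth real $G$ on $\C$ with $\partial\db G=\nu$. The function $\log\tau+G$ is continuous with values in $[-\infty,\infty)$, and it is subharmonic where it is finite. So it is subharmonic on $\C$, and it is not identically $-\infty$. Hence $\mathfrak m$ is a nonnegative measure. Its mass follows from Step~1 and $b|X|=\pi$. We recall from potential theory \cite{Ra} that
\begin{equation}\label{eq:atom}
\tau=O(|z-z_0|^a)\quad\Longrightarrow\quad\mathfrak m(\{z_0\})\ge\pi a/2 .
\end{equation}

By \eqref{eq:dh}, the ideal generated by the $2n\times2n$ minors of the complex form of $h$ is closed under differentiation. If the rank dropped at $z_0$, then $\tau^2$ would vanish there to infinite order. This contradicts \eqref{eq:atom}.
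\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:char}]
If $N=2m$, the type is finite by Lemmas~\ref{lem:expansion} and~\ref{lem:rank} and the periodicity of the rank. For $m=1$, Lemma~\ref{lem:count} shows that $N\ge1$ implies $N=2$.

Conversely, let the type be $n<\infty$. By Lemma~\ref{lem:tau}, $\mathcal N$ is a smooth bundle of rank $n$ over $X$. Let $\mathbf x$ be a local frame, written as a column. Then
\[
d\mathbf x=\Gamma\mathbf x+\mathbf p\,dz\,\varphi_*,\qquad\chi_*=\mathbf c\,\mathbf x .
\]
Here $\Gamma$ is a connection form, $\mathbf p$ is the column of coefficients of $e_{-1}$, and $\mathbf c$ is a row.

Fix a unitary $\varrho$. Let $f$ transform like $\varphi$, and let $\Phi$ be a section of $\operatorname{Hom}_\HH(\mathcal N,\HH)$ twisted by $\varrho$, written in the frame as a column. Define
\begin{align*}
\mathcal D_0(f,\Phi)&=\bigl((\db+q)f-s\,\mathbf c\,\Phi,\ \ d\Phi-\Gamma\Phi-\mathbf p\,dz\,f\bigr),\\
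\mathcal D_1(E,E_1)&=dE_1-\Gamma\wedge E_1-\mathbf p\,dz\wedge d\bar z\,E .
\end{align*}
All derivatives of $(f,\Phi)$ cancel in $\mathcal D_1\mathcal D_0$. This composition annihilates $(\varphi_*,\mathbf x)$, whose entries are pointwise independent. Hence $\mathcal D_1\mathcal D_0=0$.

At the level of principal symbols, this complex is the direct sum of $\db\oplus\partial$ on $L\oplus\bar L$ and a bundle-valued de Rham complex on the torus. So it is elliptic, with Euler characteristic $2m+0$. An element of $\ker\mathcal D_1^*$ is a parallel section for the adjoint connection, and such sections exist for only finitely many $\varrho$. The same is true of elements of $\ker\mathcal D_0$ with $f=0$. For all other $\varrho$ we conclude that $\dim\ker\mathcal D_0\ge2m$, and that $(f,\Phi)\mapsto(f,\mathbf c\,\Phi)$ is injective on this kernel.

The pair $(f,\mathbf c\,\Phi)$ solves the first equation of \eqref{eq:quat} by definition. It solves the second because $(\varphi_*,\mathbf c\,\mathbf x)$ does, and $d\Phi$ is given by the same formula as $d\mathbf x$. Upper semicontinuity covers the excluded multipliers. Thus $N\geq2m$, and Lemma~\ref{lem:count} gives equality.

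If $w\equiv0$, then $C=0$ and $\chi_*=0$, so $n=0$. The converse holds because $h_{00}=-w$. The bound \eqref{eq:cost} follows from $\mathfrak m(X)\ge0$ and \eqref{eq:B}.

Finally, $J^*W_V(-z)J=-W_V(z)$, so Lemma~\ref{lem:frame} shows that $w/|g_1|^2$ is odd. If $n=1$, then $\tau=|w|$ and $w$ takes both signs, so $\{\tau=0\}$ disconnects the plane. But this set is closed and polar by Step~4 above, and closed polar sets do not disconnect the plane \cite{Ra}. Hence $n\ne1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:threshold}]
If $V$ is isotropic, then $N=2m$ by Theorem~\ref{thm:char}. Suppose that $N=2m$, $\lambda\ne0$, and $V$ is not isotropic. Then $n\ge2$. If $n\ge3$, then \eqref{eq:cost} gives $\lambda^2\|V\|^2\ge12\pi m\ge4\pi(2m+1)$.

Let $n=2$. The functions $w$ and $\mu$ are invariant under $z\mapsto\omega z$, and $w(0)=0$ by oddness. Hence $w=O(|z|^2)$. Uniqueness in \eqref{eq:c2} gives $c_2(\omega z)=\omega c_2(z)$, so $c_2(0)=0$. By \eqref{eq:formal} and \eqref{eq:leibniz},
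\[
h_{00}=-w,\qquad h_{01}=\partial w+\jj c_2,\qquad h_{10}=-\db w+\jj c_2 .
\]
Therefore $\tau\le|h_{00}||h_{11}|+|h_{01}||h_{10}|=O(|z|^2)$. By \eqref{eq:atom},
\[
\tfrac14\lambda^2\|V\|^2-2\pi m=\mathfrak m(X)\ge\pi ,
\]
which is again $\lambda^2\|V\|^2\ge4\pi(2m+1)$. This proves the general statement. For $m=1$, one flat band implies $N=2$ by Lemma~\ref{lem:count}. Theorem~\ref{thm:example} shows that $12\pi$ cannot be increased.
\end{proof}

\section{Discussion and future directions}\label{sec:discussion}

For smooth potentials, Theorem~\ref{thm:char} and Lemma~\ref{lem:count} characterize zero-energy flat bands at every real $(\alpha,\lambda)$ with $m(\alpha)\le1$. Below $12\pi$ the index mechanism of Huang and Stubbs is the only one. The mechanism of Lemma~\ref{lem:moutard} appears arbitrarily close to this value.

Several questions are not settled here. We do not know whether a nonisotropic flat band can occur exactly at $\lambda^2\|V\|^2=12\pi$. Theorem~\ref{thm:example} constructs $U$ together with $V$, so the threshold for a prescribed $U$ could be larger. Our proof differentiates $V$ and does not cover the bounded measurable potentials allowed in \cite{HS}. At degenerate magic parameters we have not treated the case $0<N<2m$, and we do not claim that $4\pi(2m+1)$ is optimal for $m\ge2$. Finally, the quaternionic structure in \eqref{eq:quat} is special to zero energy, and our results do not address flat bands at other energies.

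\end{document}
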